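\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\FinSet}{\mathbf{FinSet}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{crly}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmpl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{On Kernels and the Characterization of\\ Supercompactly and Compactly Generated Toposes}
\author{Claude}
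\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rogers' theorem that supercompactly generated toposes correspond to effectual reductive categories, and compactly generated toposes to effectual positive coalescent categories. Both cases follow from one argument, which compares the kernels of two epimorphisms and needs no criterion for the preservation of colimits.
\end{abstract}

\tableofcontents

\section*{Introduction}

In \cite{R}, Rogers showed that a Grothendieck topos with enough supercompact objects is determined by the category which those objects form, and he characterized the categories that arise. He did the same for compact objects. The result is \cite[Theorem 2.32]{R} (our numbering refers to the first arXiv version), and it reappears as \cite[Theorem 3.2.32]{Thesis}. Here we prove it from textbook facts alone.

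The heart of the matter is to show that, on a suitable site, every supercompact or compact sheaf is representable. The proof in \cite{R} writes such a sheaf as a colimit of representables and argues that the Yoneda embedding preserves the colimit. For this it imports Caramello's criterion for a cocone to become a colimit of sheaves \cite[Corollary 2.25]{Dense}, and specializes it to funnels, multifunnels and coproducts. A second general result, \cite[Proposition 4.36]{Dense}, is imported to identify the topology.

We need neither result, and we never ask which colimits the Yoneda embedding preserves. Given a quotient $q: C \to Q$ of a representable sheaf, we form \emph{in the site} the universal morphism $\lambda: C \to L$ identifying all the pairs which $q$ identifies. Effectuality ensures that $\lambda$ identifies no further pairs. Two epimorphisms of a topos with the same kernel have isomorphic codomains, so $Q \cong L$. The lemma behind this last step also identifies the topology, and reduces the compact case to that of a single quotient.

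The theorem and the notions in it are due to Rogers. The opening steps of our passage from toposes to categories are in substance his as well \cite[Lemmas 1.3, 1.7, 1.14 and Corollary 1.15]{R}, though we reprove them. Strict families, and the description of quotients by their kernels, are classical \cite{SGA4}. Treating singleton and finite families as two values of a parameter follows Shulman \cite{Shulman}, who also handles families through their kernels. Effectuality is a close relative of Kock's notion of postulated colimit \cite{Kock}. Our contribution is the shorter route through these ideas.

One definition needs a correction. As printed, \cite[Definition 2.31]{R} tests effectuality with a single strict epimorphism even for coalescent categories. On that reading the compact half of the theorem fails for $\Set$ (Example \ref{xmpl:finset}). The intended condition uses finite families, as in \cite[Proposition 2.29]{R}, and it is the one we adopt.

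The background we require is listed in Facts \ref{fact:epi}--\ref{fact:sheaf}. None of these mentions compactness or funnels, and no result of \cite{R} is assumed.

\subsection*{Overview}

In Section \ref{sec:kernels} we recall the definitions and prove three small lemmas. In Section \ref{sec:corr} we pass from toposes to categories and back, obtaining Theorem \ref{thm:main}. Section \ref{sec:comp}, on which the proof does not depend, discusses variants of effectuality and extends the correspondence to morphisms.

\section{Kernels and Covers}
\label{sec:kernels}

Throughout, `topos' means Grothendieck topos. A family of morphisms has a specified common codomain, and `epic' means jointly epimorphic.

\subsection{Supercompact and Compact Objects}

We fix one of two cases. In the \textbf{unary case}, a family is \textbf{admissible} if it has exactly one member. In the \textbf{finitary case}, it is admissible if it has finitely many members, possibly none.

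\begin{dfn}
An object of a topos is \textbf{(super)compact} if every epic family into it has an admissible epic subfamily. The word is to be read as \textbf{supercompact} in the unary case and as \textbf{compact} in the finitary case. A topos is \textbf{(super)compactly generated} if these objects form a separating class.
\end{dfn}

We use the following standard facts.

\begin{fact}[{\cite[Expos\'e II, \S4]{SGA4}, \cite[Chapter IV and Appendix]{MLM}}]
\label{fact:epi}
In a topos, epic families are stable under pullback. They are also effective: if $(p_i: X_i \to X)$ is epic and the morphisms $g_i: X_i \to Y$ agree on all the pullbacks $X_i \times_X X_j$, then there is a unique $h$ with $g_i = hp_i$ for all $i$. Coproducts are disjoint with monic injections, and each object has only a set of quotients.
\end{fact}

\begin{fact}[{Giraud; \cite[Appendix, \S4]{MLM}}]
\label{fact:giraud}
If $\Ccal$ is a small full separating subcategory of a topos $\Ecal$, the sieves of $\Ccal$ which are epic in $\Ecal$ form a Grothendieck topology $J_\Ecal$, and $X \mapsto \Hom(-,X)$ is an equivalence $\Ecal \to \Sh(\Ccal,J_\Ecal)$.
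\end{fact}

\begin{fact}[{\cite[\S\S III.5--III.7]{MLM}}]
\label{fact:sheaf}
On a small site:
\begin{enumerate}[(i)]
\item If $(X_j \to X)$ is an epic family of sheaves and $x \in X(A)$, there is a covering sieve on $A$ along each member of which the restriction of $x$ lifts to some $X_j$.
\item A colimit of sheaves is the sheaf associated to the pointwise colimit. Two sections of a presheaf have the same image in the associated sheaf if and only if they agree on a covering sieve.
\end{enumerate}
\end{fact}

\begin{lemma}
\label{lem:closed}
In a topos, if $(p_i: C_i \to X)$ is an admissible epic family and each $C_i$ is (super)compact, then so is $X$.
\end{lemma}
\begin{proof}
Let $(Y_j \to X)$ be epic. For each $i$, choose an admissible epic subfamily of its pullback along $p_i$. The indices $j$ chosen for the various $i$ together form an admissible set. The union of the images of these $Y_j$ contains the image of every $p_i$, so it is $X$.
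\end{proof}

\subsection{Kernels}

Let $\Ccal$ be a small category, possibly a full subcategory of a topos.

\begin{dfn}
Let $f = (f_i: C_i \to X)$ be a family with domains in $\Ccal$. Its \textbf{kernel} $\ker f$ is the set of pairs $(a: A \to C_i,\ b: A \to C_j)$ of morphisms of $\Ccal$ with $f_ia = f_jb$, the indices $i,j$ being part of the data. We only compare kernels of families with the same domains.

A family $f$ in $\Ccal$ is \textbf{strict} if every family $g$ in $\Ccal$ with $\ker f \subseteq \ker g$ has the form $(hf_i)$ for a unique $h$. In particular, a strict family is epic in $\Ccal$. A \textbf{cover} is an admissible strict family.
\end{dfn}

\begin{lemma}
\label{lem:kernel}
Suppose $\Ccal$ is separating in a topos $\Ecal$. Let $p = (p_i: C_i \to X)$ and $g = (g_i: C_i \to Y)$ be families in $\Ecal$ with domains in $\Ccal$, where $p$ is epic and $\ker p \subseteq \ker g$. Then there is a unique $h: X \to Y$ with $g_i = hp_i$ for all $i$. If $g$ is also epic and $\ker p = \ker g$, then $h$ is an isomorphism.
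\end{lemma}
\begin{proof}
A morphism $A \to C_i \times_X C_j$ with $A \in \Ccal$ is an element of $\ker p$, hence of $\ker g$. Since $\Ccal$ is separating, $g_i$ and $g_j$ agree on $C_i \times_X C_j$, and Fact \ref{fact:epi} gives $h$. For the last claim, exchange $p$ and $g$ to obtain the inverse.
\end{proof}

\begin{dfn}
A small diagram $F: \Dcal \to \Ccal$ is \textbf{admissible} if there is an admissible family $(D_i)$ of objects of $\Dcal$ such that every object of $\Dcal$ has a morphism to some $D_i$. We call $F$ \textbf{funneling} if one object $D_0$ suffices, and \textbf{multifunneling} if finitely many do.

The \textbf{kernel diagram} of a family $f = (f_i: C_i \to X)$ has a vertex $C_i$ for each $i$ and, for each $(a,b) \in \ker f$, a further vertex $A$ with the two arrows $a$ and $b$. It is a diagram in $\Ccal$, admissible whenever $f$ is. A cocone under it is precisely a family $g$ with $\ker f \subseteq \ker g$.
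\end{dfn}

\begin{lemma}
\label{lem:covers}
Every cover is the colimit in $\Ccal$ of its kernel diagram. Conversely, if an admissible diagram $F$ has colimit cocone $\lambda$ in $\Ccal$, then the legs $(\lambda_{D_i})$ form a cover.
\end{lemma}
\begin{proof}
The first claim restates strictness. For the second, suppose $\ker (\lambda_{D_i}) \subseteq \ker g$. For $D \in \Dcal$, choose $u: D \to D_i$ and put $\mu_D = g_i \circ Fu$. Any two choices $u,u'$ give an element $(Fu,Fu')$ of $\ker(\lambda_{D_i})$, so $\mu_D$ is independent of the choice. Hence $\mu$ is the unique cocone extending $g$, and it factors uniquely through $\lambda$.
\end{proof}

Thus covers are the strict epimorphisms (resp.\ the strictly epic finite families) of \cite{R}.

\subsection{Reductive and Coalescent Categories}

\begin{dfn}
\label{dfn:axioms}
Consider the following conditions on $\Ccal$.
\begin{enumerate}[({A}1)]
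\item Every admissible diagram has a colimit.
\item Identities are covers, and covers compose: if $(f_i)$ is a cover and $(g_{ik})_k$ is a cover of the domain of $f_i$ for each $i$, then $(f_ig_{ik})$ is a cover. Moreover, given a cover $(f_i)$ of $C$ and a morphism $s: B \to C$, there is a cover $(t_k)$ of $B$ such that each $st_k$ factors through some $f_i$.
\item Let $F$ be a funneling diagram with colimit leg $\lambda: FD_0 \to L$, and let $a,b: A \rightrightarrows FD_0$ satisfy $\lambda a = \lambda b$. Then there is a cover $(t_k: A_k \to A)$ such that, for each $k$, the morphisms $at_k$ and $bt_k$ lie in the same connected component of $(A_k \downarrow F)$.
\item (Finitary case only.) The injections of a finite coproduct are monic, and the initial object $0$ is a pullback of any two distinct injections.
\end{enumerate}
A category satisfying (A1) and (A2) is called \textbf{reductive} in the unary case and \textbf{coalescent} in the finitary case. It is \textbf{effectual} if (A3) holds, and \textbf{positive} if (A4) holds.
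\end{dfn}

We write $J$ for the collection of sieves containing a cover. The three clauses of (A2) give, in order, the maximality, transitivity and stability axioms of a Grothendieck topology for $J$. It is the \textbf{reductive} (resp.\ \textbf{coalescent}) \textbf{topology}.

\section{The Correspondence}
\label{sec:corr}

\subsection{From Toposes to Categories}

\begin{prop}
\label{prop:one}
Let $\Ecal$ be a (super)compactly generated topos and $\Ccal$ its full subcategory of (super)compact objects. Then $\Ccal$ is essentially small, it satisfies the conditions of Definition \ref{dfn:axioms}, and $\Ecal \simeq \Sh(\Ccal,J)$.
\end{prop}
\begin{proof}
Fix a small separating set in $\Ecal$. Every object of $\Ccal$ is a quotient of a finite coproduct of its members, so $\Ccal$ is essentially small, and we may take it to be small.

\emph{Colimits.} If $F$ is an admissible diagram in $\Ccal$, its colimit in $\Ecal$ receives an admissible epic family from the objects $FD_i$, so it lies in $\Ccal$ by Lemma \ref{lem:closed}. Thus (A1) holds, and admissible colimits in $\Ccal$ are computed in $\Ecal$. In the finitary case these include finite coproducts, so (A4) is inherited from $\Ecal$.

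\emph{Covers.} An admissible family in $\Ccal$ which is epic in $\Ecal$ is a cover, by Lemma \ref{lem:kernel}. Conversely, a cover is the colimit of its kernel diagram in $\Ccal$, hence in $\Ecal$, so it is epic in $\Ecal$. By (super)compactness, a sieve of $\Ccal$ is therefore epic in $\Ecal$ exactly when it contains a cover. That is, $J = J_\Ecal$, and Fact \ref{fact:giraud} gives $\Ecal \simeq \Sh(\Ccal,J)$. The first two clauses of (A2) hold because they hold for admissible epic families, and the third is the stability axiom for the topology $J_\Ecal$.

\emph{Effectuality.} Take $F,\lambda,a,b$ as in (A3). Since $L$ is the colimit of $F$ in $\Ecal \simeq \Sh(\Ccal,J)$, it is the sheaf associated to the presheaf
\[ P(B) = \colim_{D} \Hom(B,FD) = \{\text{connected components of } (B \downarrow F)\}. \]
The equation $\lambda a = \lambda b$ says that the classes of $a$ and $b$ in $P(A)$ have the same image in this sheaf. By Fact \ref{fact:sheaf}(ii) they agree on a covering sieve, hence on a cover. This is (A3).
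\end{proof}

\subsection{From Categories to Toposes}

\begin{prop}
\label{prop:two}
Let $\Ccal$ be a small category satisfying the conditions of Definition \ref{dfn:axioms}. Then the representable presheaves are $J$-sheaves, and they are, up to isomorphism, exactly the (super)compact objects of $\Sh(\Ccal,J)$.
\end{prop}
\begin{proof}
\emph{Representables are sheaves.} Let $S$ be a sieve containing a cover $f = (f_i)$, and let $(x_s)_{s \in S}$ be a matching family for $\Hom(-,Z)$. Then $\ker f \subseteq \ker (x_{f_i})$, so there is a unique $h$ with $hf_i = x_{f_i}$ for all $i$. Given $s \in S$, take a cover $(t_k)$ as in (A2). For each $k$ we can write $st_k = f_iu$, and then
\[ hst_k = x_{f_i}u = x_{st_k} = x_st_k. \]
Hence $hs = x_s$, and $h$ is the unique amalgamation.

We may now regard $\Ccal$ as a full separating subcategory of $\Sh(\Ccal,J)$. Covers are epic there, because sections of a sheaf which agree on a cover are equal.

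\emph{Representables are (super)compact.} Let $(X_j \to C)$ be an epic family with $C \in \Ccal$. By Fact \ref{fact:sheaf}(i) applied to $\id_C$, there is a cover $(t_k)$ of $C$ such that each $t_k$ factors through some $X_{j(k)} \to C$. These morphisms form an admissible epic subfamily.

\emph{A (super)compact sheaf $Q$ is a quotient of one representable.} There is an admissible epic family $(q_i: C_i \to Q)$ with $C_i \in \Ccal$, which settles the unary case. In the finitary case, let $(\iota_i: C_i \to C)$ be the coproduct in $\Ccal$, which is a cover by Lemma \ref{lem:covers}. Suppose $\iota_ia = \iota_jb$, where $a,b$ have domain $A$, and apply (A4). If $i = j$, then $a = b$. If $i \neq j$, there is a morphism $A \to 0$. The empty family covers $0$, hence covers $A$ by (A2), so $A$ is an initial sheaf. Either way $q_ia = q_jb$. By Lemma \ref{lem:kernel}, the $q_i$ factor through a single morphism $q: C \to Q$, which is epic because the family $(q_i)$ is.

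\emph{A quotient of a representable is representable.} Let $q: C \to Q$ be epic with $C \in \Ccal$. Its kernel diagram $F$ is funneling, so it has a colimit $\lambda: C \to L$ in $\Ccal$. By Lemma \ref{lem:covers}, $\lambda$ is a cover, and so is an epimorphism of sheaves. Since $\lambda$ is a cocone under $F$, we have $\ker q \subseteq \ker \lambda$.

Conversely, let $\lambda a = \lambda b$, and take a cover $(t_k)$ as in (A3). The morphism $q$ also defines a cocone under $F$, and composition with a cocone is constant on each connected component of $(A_k \downarrow F)$. Thus $qat_k = qbt_k$ for every $k$, whence $qa = qb$. So $\ker q = \ker \lambda$, and $Q \cong L$ by Lemma \ref{lem:kernel}.
\end{proof}

The two propositions together give the theorem.

\begin{thm}[Rogers]
\label{thm:main}
Send a topos to its category of supercompact objects, and a reductive category to its sheaves for the reductive topology. Up to equivalence, these assignments are mutually inverse bijections between supercompactly generated toposes and essentially small effectual reductive categories.

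In the same way, compact objects and the coalescent topology give mutually inverse bijections between compactly generated toposes and essentially small effectual positive coalescent categories.
\end{thm}
\begin{proof}
Both assignments respect equivalences. By Proposition \ref{prop:one}, a topos of the stated kind yields a category of the stated kind, from which the topos is recovered. By Proposition \ref{prop:two}, for a category $\Ccal$ of the stated kind, the (super)compact objects of $\Sh(\Ccal,J)$ form a category equivalent to $\Ccal$. They are separating, being the representables.
\end{proof}

\section{Complements}
\label{sec:comp}

\subsection{Variants of Effectuality}

\begin{xmpl}
\label{xmpl:finset}
In the finitary case, the cover in (A3) cannot be required to have a single member. The compact objects of $\Set$ form $\FinSet$. Let $F$ be the pair of distinct maps $1 \rightrightarrows 2$, whose colimit is $2 \to 1$. Take $a = \id_2$, and let $b: 2 \to 2$ be constant. For any surjection $t: A' \to 2$, the map $at$ is not constant, so it is an isolated object of $(A' \downarrow F)$. It is therefore not connected to the constant map $bt$.

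The single-morphism condition implies (A3), so Proposition \ref{prop:two} holds under the printed definition of \cite{R} too. It is Proposition \ref{prop:one} that requires the correction.
\end{xmpl}

\begin{rmk}
In the finitary case one may instead impose (A3) on all multifunneling diagrams, for pairs in $\ker(\lambda_{D_i})$, and omit (A4); compare \cite{Thesis}, where positivity is a consequence of effectuality. The theorem holds in this form as well. The proof of (A3) in Proposition \ref{prop:one} applies unchanged to every admissible diagram. Conversely, apply the stronger condition to a finite discrete diagram and a pair with $\iota_ia = \iota_jb$. If $i = j$, then $a$ and $b$ agree on a cover, so they are equal. If $i \neq j$, the cover must be empty, so their domain is initial. This gives (A4).
\end{rmk}

\subsection{Morphisms}

For a geometric morphism $f: \Fcal \to \Ecal$ and an object $Y$ of $\Ecal$, let $f_Y: \Sub(f^*Y) \to \Sub(Y)$ be the right adjoint of the map induced by $f^*$. In the terminology of \cite{R}, $f$ is \textbf{relatively precise} (resp.\ \textbf{relatively proper}) if every $f_Y$ preserves all unions (resp.\ directed unions).

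By Diaconescu's theorem \cite[\S\S VII.7--VII.9]{MLM}, restricting inverse images to $\Ccal$ is an equivalence from geometric morphisms $\Fcal \to \Sh(\Ccal,J)$ to flat functors $\Ccal \to \Fcal$ sending covers to epic families. A \textbf{morphism of sites} $\Ccal \to \Ccal'$ is a functor whose composite with $\Ccal' \to \Sh(\Ccal',J)$ is of this kind. The next result upgrades the two bijections of Theorem \ref{thm:main} to $2$-equivalences, contravariant on $1$-cells, as in \cite[Theorem 2.48]{R}.

\begin{crly}
Let $\Ccal$ and $\Ccal'$ satisfy the conditions of Definition \ref{dfn:axioms}. In the unary (resp.\ finitary) case, the category of relatively precise (resp.\ relatively proper) geometric morphisms $\Sh(\Ccal',J) \to \Sh(\Ccal,J)$ is equivalent to the category of morphisms of sites $\Ccal \to \Ccal'$.
\end{crly}
\begin{proof}
By Diaconescu's theorem and Proposition \ref{prop:two}, it suffices to show that $f$ has the stated property if and only if $f^*C$ is (super)compact for every $C \in \Ccal$. This is \cite[Proposition 1.40]{R}, of which we give a direct proof.

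Below, $(U_i)$ is an arbitrary (resp.\ directed) family of subobjects. Taking images (resp.\ finite unions of images) shows that $X$ is (super)compact if and only if every such family with union $X$ has $X$ as a member. By pulling back, a morphism from a (super)compact object which factors through $\bigcup U_i$ factors through some $U_i$.

Now $x: C \to Y$ factors through $f_Y(U)$ if and only if $f^*x$ factors through $U$. So if $f^*C$ is (super)compact and $x$ factors through $f_Y(\bigcup U_i)$, then $x$ factors through some $f_Y(U_i)$. If this holds for all $C \in \Ccal$, then $f_Y(\bigcup U_i) = \bigcup f_Y(U_i)$, since $\Ccal$ is separating.

Conversely, suppose $f_C$ preserves these unions and $\bigcup U_i = f^*C$. Then $\bigcup f_C(U_i) = C$, so $f_C(U_i) = C$ for some $i$, which means that $U_i = f^*C$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{SGA4}
M.~Artin, A.~Grothendieck and J.-L.~Verdier.
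\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 1}.
Lecture Notes in Mathematics 269, Springer, 1972.

\bibitem{Dense}
O.~Caramello.
Denseness conditions, morphisms and equivalences of toposes.
arXiv:1906.08737. Results are numbered as quoted in \cite{R}.

\bibitem{Kock}
A.~Kock.
Postulated colimits and left exactness of Kan extensions.
Preprint, Aarhus Universitet, 1989.

\bibitem{MLM}
S.~Mac Lane and I.~Moerdijk.
\emph{Sheaves in Geometry and Logic}.
Springer, 1992.

\bibitem{R}
M.~Rogers.
On supercompactly and compactly generated toposes.
arXiv:2101.04015v1, 2021.

\bibitem{Thesis}
M.~Rogers.
\emph{Toposes of Monoid Actions}.
PhD thesis, arXiv:2112.10198, 2021.

\bibitem{Shulman}
M.~Shulman.
Exact completions and small sheaves.
\emph{Theory and Applications of Categories} 27, 2012. arXiv:1203.4318.

\end{thebibliography}

\end{document}
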